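# The optimal Hölder exponent for the pressure in Brenier's model of incompressible fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Brenier's relaxed least action principle on $\mathbb T^d$, the datum is the joint law of the initial and final positions of the particles. Baradat proved that the pressure, measured in a dual norm, is a Hölder function of this datum with exponent $1/(2+2(d+1)(d+2))$. We prove the same estimate with exponent $1/2$ in every dimension, and we show that $1/2$ is optimal for every $d\ge2$. We also prove Hölder stability of the pressure in the strong space-time $L^1$ norm. Along the way we show that the optimal action is Lipschitz.

## 1. Introduction

### Setting

Let $\lambda$ be Lebesgue measure on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $\operatorname{dist}$ be the geodesic distance. A *flow* is a random continuous path $Z:[0,1]\to\mathbb T^d$. Its action is
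$$\mathcal A(Z)=\tfrac12\,\mathbb E\int_0^1|\dot Z_t|^2\,dt .$$
It has *endpoints* $\gamma$ if $(Z_0,Z_1)$ has law $\gamma$. It is *incompressible* if every $Z_t$ has law $\lambda$.

A probability measure $\gamma$ on $(\mathbb T^d)^2$ is *bistochastic* if both its marginals are $\lambda$. We write $A(\gamma)$ for the least action of an incompressible flow with endpoints $\gamma$. We write $p_\gamma$ for the associated pressure (see Section 2), normalized to have zero spatial mean. The Wasserstein distances on $(\mathbb T^d)^2$ of orders $2$ and $\infty$ are denoted by $W_2\le W_\infty$.

Fix $\tau\in(0,1/4)$ and put $J=[\tau,1-\tau]$. As in [Ba], let $E_\tau$ be the space of continuous vector fields $\xi(t,x)$ that are absolutely continuous in $t$, vanish for $t\notin J$, and satisfy
$$N(\xi):=\sup_t\operatorname{Lip}\xi(t,\cdot)+\Big(\int_0^1\|\partial_t\xi(t,\cdot)\|_\infty^2\,dt\Big)^{1/2}<\infty .$$
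Set
$$\|\nabla p\|_{*,\tau}=\sup\{|\langle\nabla p,\xi\rangle|:\ \xi\in E_\tau,\ N(\xi)\le1\}.$$

### Previous results

Baradat [Ba] proved that, for all bistochastic $\mu,\nu$,
$$|A(\mu)-A(\nu)|\le C\,W_2(\mu,\nu)^{\frac1{d+3}},\qquad \|\nabla p_\mu-\nabla p_\nu\|_{*,\tau}\le C\,W_2(\mu,\nu)^{\frac1{2+2(d+1)(d+2)}} .$$
To my knowledge, the second inequality is the best stability estimate for the pressure in the literature. Upper bounds on the possible exponents are announced in [Ba], but I know of no earlier determination of the optimal one.

A related line of work concerns Shnirelman's inequality. It bounds the geodesic distance between two volume-preserving diffeomorphisms of $[0,1]^d$, $d\ge3$, by a power of their $L^2$ distance. Shnirelman [Sh] obtained the power $2/(d+4)$. Schiffer and Zizza obtained the sharp power $1$ [SZ1], and recently a version for nonsmooth flows in dimension two [SZ2].

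### Results

**Theorem 1.** Let $d\ge1$. For all bistochastic $\mu,\nu$,

(a) $\ |A(\mu)-A(\nu)|\le C_d\,W_2(\mu,\nu)$;

(b) $\ \|\nabla p_\mu-\nabla p_\nu\|_{*,\tau}\le C_{d,\tau}\,W_2(\mu,\nu)^{1/2}$.

**Theorem 2.** Let $d\ge2$. There are a field $\xi\in C_c^\infty((0,1)\times\mathbb T^d;\mathbb R^d)$, a constant $c>0$ and, for every small $w>0$, bistochastic measures $\mu_w,\nu_w$ such that
$$W_\infty(\mu_w,\nu_w)\le w^2,\qquad \langle\nabla p_{\nu_w}-\nabla p_{\mu_w},\xi\rangle\ge c\,w .$$

Thus, for $d\ge2$ and every sufficiently small $\tau$, the modulus of continuity of the pressure is determined up to constants:
$$\sup_{W_2(\mu,\nu)\le\varepsilon}\|\nabla p_\mu-\nabla p_\nu\|_{*,\tau}\asymp\sqrt\varepsilon\qquad(\varepsilon\to0).$$
The exponent cannot be improved even by using $W_\infty$ and a single smooth test field. For $d=1$, I do not know whether $1/2$ is optimal.

**Theorem 3.** Let $d\ge1$, let $\mu\ne\nu$ be bistochastic, and put $\varepsilon=W_2(\mu,\nu)$. Then
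$$\|p_\mu-p_\nu\|_{L^1(J\times\mathbb T^d)}\le C_{d,\tau}\,\varepsilon^{1/(d+7)} .$$
Moreover, for every $\alpha\in C^1([0,1])$ supported in $J$,
$$\Big\|\int\alpha(t)\,(p_\mu-p_\nu)(t,\cdot)\,dt\Big\|_{L^1(\mathbb T^d)}\le C_{d,\tau,\alpha}\,\sqrt\varepsilon\,\log(2+1/\varepsilon).$$

For $d=3$, the exponent $1/42$ of [Ba] becomes the optimal $1/2$ in the same norm, and $1/10$ in the stronger $L^1$ norm.

The main new results are Theorems 1(b), 2 and 3. Theorem 1(a) is also optimal, as translations show. It follows by concatenation from the sharp Shnirelman inequality for generalized flows on the torus (Proposition 4). That proposition is the counterpart of the theorem of Schiffer and Zizza, to whom the sharp exponent is due. We give a short independent proof of the version we need.

## 2. Preliminaries

Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$ and $\tau$ unless stated otherwise. We enlarge probability spaces freely, gluing random variables along common marginals by disintegration.

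We use the following known facts.

**(F1)** [Br1] The minimum defining $A(\gamma)$ is attained, and $A(\gamma)\le C_d$. The laws of flows with action at most a given constant form a narrowly compact set. In particular, $A$ is narrowly lower semicontinuous.

**(F2)** [Br2, AF2] There is a unique normalized pressure $p_\gamma$ such that every optimal flow $\omega$ for $\gamma$ satisfies
$$\langle\nabla p_\gamma,\xi\rangle=\mathbb E\int_0^1\dot\omega_t\cdot\frac d{dt}\xi(t,\omega_t)\,dt\qquad\text{for all }\xi\in C_c^\infty((0,1)\times\mathbb T^d;\mathbb R^d).\tag{1}$$
Moreover, let $H$ be a flow with endpoints $\gamma$ such that $H_t$ has density $\rho(t,\cdot)$, with $\rho=1$ for $t$ near $0$ and $1$. If $\|\rho-1\|_{C^1}\le1/2$, then
$$A(\gamma)+\langle p_\gamma,\rho-1\rangle\le\mathcal A(H).\tag{2}$$

**(F3)** ([AF1]; stated in this form in [Ba]) For every $\tau$, uniformly in $\gamma$,
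$$\|p_\gamma\|_{L^2([\tau,1-\tau];BV(\mathbb T^d))}\le C_{d,\tau}.\tag{3}$$

Inequality (2) extends to every *bounded* density $\rho$ that equals $1$ for $t$ near $0$ and $1$. We recall the argument (compare [AF2]).

For smooth $\rho$, mix $H$, with a small probability, with an optimal flow, and apply (2) to the mixture. For bounded $\rho$, take $\chi\in C_c^\infty(0,1)$ equal to $1$ near a compact interval outside which $\rho=1$. Let $(S,V)$ be independent of $H$, with a smooth compactly supported density on $\mathbb R\times\mathbb R^d$. For small $r$, the flow
$$t\mapsto H_{t+r\chi(t)S}+r\chi(t)V$$
has endpoints $\gamma$ and action at most $\mathcal A(H)+o(1)$. Its density is a space-time mollification of $\rho$. Since $p_\gamma\in L^1_{\rm loc}$, we may let $r\to0$ in (2).

Finally, for uniformly distributed $X,Y$, put
$$D(X,Y)=\sqrt{2A(\operatorname{law}(X,Y))}.$$
Concatenating optimal flows on $[0,\theta]$ and $[\theta,1]$ and optimizing in $\theta$ gives, as in [AF2],
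$$D(X,Z)\le D(X,Y)+D(Y,Z).\tag{4}$$

## 3. The action is Lipschitz

In this section constants depend only on $d$. Let $X,Y$ be uniformly distributed on $\mathbb T^d$, with joint law $\gamma$, and let $\delta=\|\operatorname{dist}(X,Y)\|_{L^2}$.

**Proposition 4.** $D(X,Y)\le C\delta$.

We first join $X$ to $Y$ by a compressible flow whose time-averaged density is bounded. For a flow $\Gamma$, write $m_\Gamma=\int_0^1\operatorname{law}(\Gamma_t)\,dt$.

**Lemma 5.** There are $K=K(d)\ge1$ and a flow $\Gamma$ with endpoints $\gamma$ such that $2\mathcal A(\Gamma)\le K\delta^2$ and $m_\Gamma\le K\lambda$.

*Proof.* We first show that for every continuous $g\ge0$ there is a flow with endpoints $\gamma$ satisfying
$$\mathbb E\int_0^1\big(|\dot\Gamma_t|^2+g(\Gamma_t)\big)dt\le K\Big(\delta^2+\int g\,d\lambda\Big).\tag{5}$$
Particles will cross expensive regions quickly, much as they cross thin pipes in [SZ1]. The cost is estimated by the classical maximal function argument for pointwise Sobolev inequalities (see [H]).

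Put $f=\sqrt g$ and $\ell=\operatorname{dist}(X,Y)$. If $\ell=0$, the particle stays at $X$. Otherwise, lift $X,Y$ measurably to $\mathbb R^d$ so that $|X-Y|=\ell$, and choose $V$ uniformly in the ball with diameter $[X,Y]$. The broken line $[X,V]\cup[V,Y]$ has length at most $2\ell$. The particle traverses it with speed $2\ell+f$, which takes time at most $1$, after waiting at $X$ for the remaining time. Hence
$$\int_0^1\big(|\dot\Gamma_t|^2+g(\Gamma_t)\big)dt\le g(X)+4\ell^2+2\int_{[X,V]}f\,ds+2\int_{[V,Y]}f\,ds .$$

Let $Mf$ be the Hardy–Littlewood maximal function of the periodic function $f$, over radii at most $\sqrt d$. The ball containing $V$ lies in $B(X,\ell)$ and has half its radius. Therefore
$$\mathbb E\Big[\int_{[X,V]}f\,ds\ \Big|\ X,Y\Big]\le2^d\ell\int_0^1\frac1{|B(X,s\ell)|}\int_{B(X,s\ell)}f\ ds\le2^d\ell\,Mf(X).$$
The same estimate holds at $Y$. As $X$ and $Y$ are uniform, the left side of (5) is at most
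$$\int g\,d\lambda+4\delta^2+2^{d+2}\delta\|Mf\|_2 .$$
The maximal theorem gives $\|Mf\|_2^2\le C\int g\,d\lambda$, and (5) follows.

Now let $\mathcal S$ be the set of pairs $(e,m)\in\mathbb R\times\mathcal M(\mathbb T^d)$ such that $2\mathcal A(\Gamma)\le e$ and $m_\Gamma\le m$ for some flow $\Gamma$ with endpoints $\gamma$. This set is nonempty and convex. It is weak-$*$ closed by the compactness in (F1).

Suppose $(K\delta^2,K\lambda)\notin\mathcal S$. The Hahn–Banach theorem gives $a\in\mathbb R$ and $g\in C(\mathbb T^d)$ with
$$\inf_{(e,m)\in\mathcal S}\Big(ae+\int g\,dm\Big)>aK\delta^2+K\int g\,d\lambda .$$
Since $\mathcal S$ is stable under increasing $e$ and $m$, we have $a\ge0$ and $g\ge0$. Since $e\ge0$ on $\mathcal S$, the strict inequality survives a small increase of $a$. We may therefore normalize $a=1$, which contradicts (5). ∎

Next we deliver half of the fluid to its destination, while the other half restores incompressibility. Staggering the departure times makes the displacement of the second half small.

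**Lemma 6.** There is an incompressible flow $Z$, defined jointly with $(X,Y)$, such that
$$Z_0=X,\qquad\mathcal A(Z)\le C\delta^2,\qquad\|\operatorname{dist}(Z_1,Y)\|_{L^2}\le\tfrac9{10}\delta .$$

*Proof.* Take $\Gamma$ from Lemma 5 with $\Gamma_0=X$ and $\Gamma_1=Y$, and extend it to be constant before time $0$ and after time $1$. Let $\rho_t=\operatorname{law}(\Gamma_t)$, so that $\rho_t=\lambda$ for $t\notin(0,1)$.

Define vector measures $j_t$ by
$$\int\varphi\cdot dj_t=\mathbb E\int_0^t\varphi(\Gamma_u)\cdot\dot\Gamma_u\,du\quad(0\le t\le1),\qquad j_t=0\quad\text{otherwise}.$$
Then $\rho_t-\lambda=-\operatorname{div}j_t$ for all $t\in\mathbb R$. By Cauchy–Schwarz and Lemma 5, $|\int\varphi\cdot dj_t|\le K\delta\|\varphi\|_2$. So $j_t$ has a density with $\|j_t\|_2\le K\delta$.

Let $T=15K$, and let $S$ be uniform on $[0,T]$ and independent of $\Gamma$. The path $P_t=\Gamma_{t-S}$, $0\le t\le T+1$, goes from $X$ to $Y$. Its law at time $t$ is
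$$r_t=\frac1T\int_{t-T}^t\rho_u\,du\le\Big(1+\frac KT\Big)\lambda .$$
Hence $b_t=2\lambda-r_t$ is a narrowly continuous curve of probability measures with densities at least $1/2$, and $b_0=\lambda$. It satisfies
$$\partial_tb_t+\operatorname{div}\frac{j_{t-T}-j_t}{T}=0 .$$

The superposition principle [AGS, Theorem 8.2.1] represents any such finite-energy solution of the continuity equation by a random integral curve of its velocity field. We obtain a random path $B$ with $\operatorname{law}(B_t)=b_t$, which is constant on $[1,T]$ and satisfies
$$\mathbb E\int_0^{T+1}|\dot B_t|^2dt=\int_0^{T+1}\!\!\int\frac{|j_{t-T}-j_t|^2}{T^2\,b_t}\,dx\,dt\le\frac{4K^2\delta^2}{T^2}.$$
We glue it so that $B_0=X$. Since it moves during a total time of at most $2$,
$$\|\operatorname{dist}(B_{T+1},X)\|_{L^2}\le\sqrt8\,K\delta/T\le\delta/5 .$$

Let $Z$ be $P$ or $B$ according to an independent fair coin, with time rescaled to $[0,1]$. It is incompressible because $(r_t+b_t)/2=\lambda$, and its action is at most $C\delta^2$. Finally,
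$$\mathbb E\operatorname{dist}(Z_1,Y)^2\le\tfrac12\big(\tfrac65\delta\big)^2\le\big(\tfrac9{10}\delta\big)^2 .\qquad∎$$

*Proof of Proposition 4.* Iterating Lemma 6 gives uniform random variables $X_0=X,X_1,X_2,\dots$ with
$$\|\operatorname{dist}(X_n,Y)\|_{L^2}\le(9/10)^n\delta,\qquad D(X_n,X_{n+1})\le C(9/10)^n\delta .$$
By (4), $D(X,X_n)\le10C\delta$. The law of $(X,X_n)$ converges to $\gamma$, and $A$ is lower semicontinuous. ∎

*Proof of Theorem 1(a).* Couple $(X,Y)\sim\mu$ and $(X',Y')\sim\nu$ optimally for $W_2$. By (4) and Proposition 4,
$$|D(X,Y)-D(X',Y')|\le D(X,X')+D(Y,Y')\le CW_2(\mu,\nu).$$
Since $A$ is bounded, the claim follows. ∎

## 4. The pressure is $1/2$-Hölder

We prove Theorem 1(b). Put $\varepsilon=W_2(\mu,\nu)$. By (3) we may assume that $\varepsilon>0$ is small in terms of $\tau$.

Mollification does not increase $N$, and $\nabla p_\mu,\nabla p_\nu$ are locally finite measures. After replacing $\tau$ by $\tau/2$, it therefore suffices to treat smooth $\xi\in E_\tau$ with $N(\xi)\le1$, and $\varepsilon\le\tau/2$. Such a field satisfies
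$$\|\xi\|_\infty\le1,\qquad\|\xi(t,\cdot)-\xi(t',\cdot)\|_\infty\le|t-t'|^{1/2}.\tag{6}$$

**Step 1: an almost optimal flow for $\nu$.** Couple $(X,Y)\sim\mu$ and $(X',Y')\sim\nu$ optimally, and let $\omega$ be an optimal flow from $X$ to $Y$. Define $Z$ by concatenating three flows, each rescaled affinely in time:

- on $[0,\varepsilon]$, an optimal flow from $X'$ to $X$;
- on $[\varepsilon,1-\varepsilon]$, the flow $\omega$;
- on $[1-\varepsilon,1]$, an optimal flow from $Y$ to $Y'$.

Then $Z$ is incompressible and has endpoints $\nu$. By Proposition 4 and Theorem 1(a),
$$\mathcal A(Z)\le\frac{A(\mu)}{1-2\varepsilon}+\frac{C\varepsilon^2}{\varepsilon}\le A(\nu)+C\varepsilon .\tag{7}$$
Consider its first variation
$$F=\mathbb E\int_0^1\dot Z_t\cdot\frac d{dt}\xi(t,Z_t)\,dt .$$

**Step 2: $F$ is close to $\langle\nabla p_\mu,\xi\rangle$.** Let $\tilde\xi(u,x)=\xi(\varepsilon+(1-2\varepsilon)u,x)$. This field vanishes for $u\notin[\tau/2,1-\tau/2]$, and $\|\tilde\xi-\xi\|_\infty\le\sqrt\varepsilon$ by (6). A change of time variable, (1) and (3) give
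$$F=\frac{\langle\nabla p_\mu,\tilde\xi\rangle}{1-2\varepsilon}=\langle\nabla p_\mu,\xi\rangle+O(\sqrt\varepsilon).\tag{8}$$

**Step 3: $F$ is close to $\langle\nabla p_\nu,\xi\rangle$.** Fix $t$ and omit it from the notation. For $|s|\le1/2$, the map $T_s=\mathrm{id}+s\xi$ is a diffeomorphism of $\mathbb T^d$. Its Jacobian satisfies $\det DT_s\ge2^{-d}$ and $\det DT_s=1+O(|s|)$. For smooth $f$,
$$\frac d{ds}\int f\circ T_s\,dx=\int\nabla f\cdot\Big(\frac{\xi}{\det DT_s}\Big)\circ T_s^{-1}\,dx .$$
Since $\xi$ is bounded by $1$ and is $1$-Lipschitz, the field multiplying $\nabla f$ differs from $\xi$ by $O(|s|)$, uniformly. Hence
$$\Big|\int(f\circ T_s-f)\,dx-s\langle\nabla f,\xi\rangle\Big|\le Cs^2\|f\|_{BV}.\tag{9}$$
By mollification, (9) holds for all $f\in BV(\mathbb T^d)$.

The flow $Z^s_t=Z_t+s\xi(t,Z_t)$ has endpoints $\nu$. Its density $\rho^s$ is bounded by $2^d$ and equals $1$ for $t\notin J$. Applying (9) to $f=p_\nu(t,\cdot)$ and using (3), we get
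$$\langle p_\nu,\rho^s-1\rangle=s\langle\nabla p_\nu,\xi\rangle+O(s^2).$$
Since $N(\xi)\le1$ and $\mathcal A(Z)\le C$, we also have
$$\mathcal A(Z^s)\le\mathcal A(Z)+sF+Cs^2 .$$
Inequalities (2) and (7) now yield
$$s\big(\langle\nabla p_\nu,\xi\rangle-F\big)\le C(\varepsilon+s^2).$$
Taking $s=\pm\sqrt\varepsilon$ gives $|\langle\nabla p_\nu,\xi\rangle-F|\le C\sqrt\varepsilon$. Together with (8), this proves Theorem 1(b). ∎

## 5. Optimality of the exponent

We prove Theorem 2. In the example, particles travel almost exactly halfway around the torus, so moving their endpoints by $w^2$ decides whether the shortest path goes left or right. We arrange these decisions so that the shortest paths create a density defect of order $w$. We then show that removing this defect costs at least a constant times $w^2$, which forces a pressure of order $w$.

Constants in this section depend only on $d$.

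### The data

Let $w>0$ be small and put $a=\frac12-w^2$. Let $U$ be uniform on $\mathbb T^d$. Given $U$, choose signs $\kappa_1,\kappa_2\in\{\pm1\}$ with probabilities
$$\tfrac14\big(1+\kappa_1\kappa_2\cos(2\pi U_1)\cos(2\pi U_2)\big).$$
Define two flows
$$L_t=U+\kappa_1a\,t\,e_1+\kappa_2w(1-t)e_2,\qquad L^0_t=U+\tfrac t2e_1+\kappa_2w(1-t)e_2 .$$
Let $\nu_w$ be the endpoints of $L$, and $\mu_w$ those of $L^0$. Since $\kappa_1a\equiv\frac12-\kappa_1w^2\pmod1$, we have $W_\infty(\mu_w,\nu_w)\le w^2$.

The sign $\kappa_2$ is independent of $U$, so $L^0$ is incompressible. Its paths are shortest geodesics, so it is optimal. Its velocities are constant, so (1) gives $p_{\mu_w}=0$.

Summing over the four pairs of signs shows that $L_t$ has density $1+\beta(t)S(x)$, where
$$S(x)=\sin(2\pi x_1)\sin(2\pi x_2),\qquad\beta(t)=\sin(2\pi at)\sin(2\pi w(1-t)).$$
Since $\beta(0)=\beta(1)=0$, the measure $\nu_w$ is bistochastic. We will use
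$$\beta(t)=2\pi w(1-t)\sin(\pi t)+O(w^3),\qquad|\beta(t)|\le Cw\,t(1-t),\qquad|\beta'(t)|\le Cw .\tag{10}$$

### Incompressibility costs at least $c_0w^2$

Put $\mathcal E=A(\nu_w)-\mathcal A(L)$. We claim that there is $c_0>0$ such that
$$\mathcal E\ge c_0w^2\qquad\text{for all small }w.\tag{11}$$

Let $\omega$ be an optimal flow for $\nu_w$, glued so that $\omega_0=L_0$ and $\omega_1=L_1$. Lifting the loop $\omega-L$ to $\mathbb R^d$, write
$$\omega_t=L_t+tn+\zeta_t,\qquad n\in\mathbb Z^d,\quad\zeta_0=\zeta_1=0 .$$
With $V=\dot L=\kappa_1ae_1-\kappa_2we_2$, we have
$$\mathcal E=\mathbb E\Big[n\cdot V+\tfrac12|n|^2\Big]+\tfrac12\mathbb E\int_0^1|\dot\zeta_t|^2dt .$$
The quantity $n\cdot V+\frac12|n|^2$ equals $0$ for $n=0$ and $w^2$ for $n=-\kappa_1e_1$. For every other $n$ it is at least $1/4$, provided $w\le1/4$. Consequently
$$\mathbb P(n=-\kappa_1e_1)\le\frac{\mathcal E}{w^2},\qquad\mathbb P\big(n\notin\{0,-\kappa_1e_1\}\big)\le4\mathcal E,\qquad\mathbb E\sup_t|\zeta_t|\le\sqrt{2\mathcal E}.\tag{12}$$

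For a path $z$, define
$$Q(z)=\int_0^1\cos(\pi t)\,S(z_t)\,dt .$$
This functional is bounded, and Lipschitz for the uniform distance. Incompressibility gives $\mathbb EQ(\omega)=0$. On the other hand, by (10),
$$\mathbb EQ(L)=\frac14\int_0^1\cos(\pi t)\beta(t)\,dt=\frac w8+O(w^3).\tag{13}$$

The key point is that $Q$ hardly distinguishes left from right. For every $x$,
$$Q\big(x+\tfrac t2e_1\big)-Q\big(x-\tfrac t2e_1\big)=2\cos(2\pi x_1)\sin(2\pi x_2)\int_0^1\cos(\pi t)\sin(\pi t)\,dt=0 .$$
The paths $L_t$ and $L_t-\kappa_1te_1$ are within $O(w)$ of $U+\kappa_1\frac t2e_1$ and $U-\kappa_1\frac t2e_1$, respectively. Hence
$$|Q(L)-Q(L-\kappa_1te_1)|\le Cw .$$
Splitting according to the value of $n$ and using (12) and (13), we obtain
$$\frac w{16}\le\mathbb E|Q(L)-Q(\omega)|\le C\Big(\sqrt{\mathcal E}+w\cdot\frac{\mathcal E}{w^2}+\mathcal E\Big).$$
This proves (11).

### From the cost to the pressure

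To apply (2), we make $L$ incompressible near $t=0$ and $t=1$. For $r\in(0,1/4)$, choose $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, $\chi=1$ on $[r,1-r]$, and $|\chi'|\le2/r$. By (10), $|(\chi\beta)'|\le Cw$ with $C$ independent of $r$.

For $|b|\le1/2$, the map
$$\Phi_b(x)=x-\frac b{2\pi}\cos(2\pi x_1)\sin(2\pi x_2)\,e_1$$
is a diffeomorphism of $\mathbb T^d$ with Jacobian $1+bS$. It therefore sends $(1+bS)\lambda$ to $\lambda$. Write
$$\Phi_{b'}^{-1}\circ\Phi_b=\mathrm{id}+\Psi(b,b',\cdot),$$
where $\Psi$ is smooth and $\Psi(b,b,\cdot)=0$. Set $\psi(t,x)=\Psi(\beta(t),\chi(t)\beta(t),x)$. Then $\psi$ vanishes for $t\in\{0,1\}\cup[r,1-r]$, and
$$|\partial_t\psi|+|\nabla\psi|\le Cw$$
with $C$ independent of $r$.

The flow $H_t=L_t+\psi(t,L_t)$ has endpoints $\nu_w$ and density $1+\chi\beta S$. Since $\dot L$ is constant in time and $\psi$ vanishes at both ends, the cross term in its action is zero. Thus
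$$\mathcal A(H)=\mathcal A(L)+\tfrac12\mathbb E\int_0^1\Big|\frac d{dt}\psi(t,L_t)\Big|^2dt\le\mathcal A(L)+Crw^2 .$$
Fix $r$, independently of $w$, so that $Cr\le c_0/2$. By (2) and (11),
$$\langle p_{\nu_w},\chi\beta S\rangle\le\mathcal A(H)-A(\nu_w)\le-\tfrac12c_0w^2 .$$

Put $\alpha(t)=\chi(t)(1-t)\sin(\pi t)$. By (10) and (3), the left side equals $2\pi w\langle p_{\nu_w},\alpha S\rangle+O(w^3)$. So there is $c>0$ such that, for small $w$,
$$\langle p_{\nu_w},\alpha S\rangle\le-cw .$$
The field
$$\xi(t,x)=-\frac{\alpha(t)}{2\pi}\cos(2\pi x_1)\sin(2\pi x_2)\,e_1$$
does not depend on $w$ and has divergence $\alpha S$. Hence $\langle\nabla p_{\nu_w},\xi\rangle\ge cw$. As $p_{\mu_w}=0$, Theorem 2 follows. ∎

Since the test function is a product $\alpha(t)S(x)$, the example also shows that the second estimate of Theorem 3 is optimal up to the logarithm when $d\ge2$.

## 6. Strong stability

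The bound (3) gives no compactness in time. To prove Theorem 3, we first establish time regularity of the velocity, and then of the pressure.

Let $\omega$ be optimal for a bistochastic $\gamma$, and write $v=\dot\omega$ and $p=p_\gamma$. For $\alpha\in C_c^\infty(0,1)$ and small $s$, the flow $\omega\circ(\mathrm{id}+s\alpha)^{-1}$ is admissible and has action $\frac12\int\mathbb E|v_t|^2(1+s\alpha')^{-1}dt$. Differentiating at $s=0$ gives conservation of energy:
$$\mathbb E|v_t|^2=2A(\gamma)\le C\qquad\text{for a.e. }t.\tag{14}$$

### The smoothed pressure

Let $k_s$ be the heat kernel on $\mathbb T^d$. For $0<\sigma\le1/2$, put
$$p^\sigma=p*_xk_{\sigma^2},\qquad G_\sigma=\int_{\sigma^2}^\infty(k_s-1)\,ds,\qquad\ell_\sigma=\log(1/\sigma).$$
Then $-\Delta G_\sigma=k_{\sigma^2}-1$. For $1\le j\le4$ we have the standard bounds $\|D^jk_s\|_1\le Cs^{-j/2}e^{-s}$ and $\|D^jk_s\|_\infty\le Cs^{-(d+j)/2}e^{-s}$. They give
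$$\|\nabla G_\sigma\|_1\le C,\quad\|D^2G_\sigma\|_1\le C\ell_\sigma,\quad\|D^3G_\sigma\|_1\le\frac C\sigma,\quad\|D^4G_\sigma\|_\infty\le\frac C{\sigma^{d+2}}.\tag{15}$$

Take $\xi=\alpha(t)\nabla\theta(x)$ in (1). Incompressibility gives $\mathbb E[v_t\cdot\nabla\theta(\omega_t)]=0$. So, for a.e. $t$ and all smooth $\theta$,
$$-\int p(t,\cdot)\,\Delta\theta\,dx=\mathbb E\big[D^2\theta(\omega_t)(v_t,v_t)\big].$$
Choosing $\theta=G_\sigma(x-\cdot)$ yields
$$p^\sigma(t,x)=\mathbb E\big[D^2G_\sigma(x-\omega_t)(v_t,v_t)\big].\tag{16}$$
We therefore have
$$\|p-p^\sigma\|_{L^1(J\times\mathbb T^d)}\le C\sigma,\qquad\|\nabla p^\sigma\|_{L^2(J\times\mathbb T^d)}\le C\sigma^{-d/2},\qquad\|D^2p^\sigma\|_\infty\le C\sigma^{-d-2}.\tag{17}$$
The first two bounds follow from (3), and the third from (14)–(16).

### Time regularity

For $0<h\le1$, divide $J$ into $\lceil|J|/h\rceil$ equal intervals. We call them the *$h$-intervals*; their length lies in $[h/2,h]$. Put
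$$q=\frac2{d+2},\qquad b=\frac2{d+5}.$$

**Lemma 7.** There is a random function $u:J\to\mathbb R^d$, constant on each $h$-interval, such that
$$|u|\le\frac{2\sqrt d}h,\qquad\mathbb E\int_J|v-u|^2dt\le Ch^{2q}.\tag{18}$$
Consequently, for $\Lambda\ge4\sqrt d$,
$$\mathbb E\int_J|v|^2\,\mathbf 1_{|v|>\Lambda}\,dt\le C\Lambda^{-2q}.\tag{19}$$

*Proof.* On an $h$-interval $I$, let $\bar v$ be the time average of $v$. If $|I||\bar v|\le\sqrt d$, set $u=\bar v$. Otherwise, let $u$ be the velocity of a measurably chosen shortest geodesic, parametrized on $I$, that joins the endpoints of $\omega|_I$.

In the second case $|u|\le\sqrt d/(2|I|)\le|\bar v|/2$. So in both cases $|u|\le2\sqrt d/h$ and $|\bar v-u|^2\le3(|\bar v|^2-|u|^2)$. Since $v-\bar v$ has zero mean on $I$, it follows that
$$\int_I|v-u|^2dt\le3\int_I(|v|^2-|u|^2)\,dt .$$

Let $\tilde\omega$ agree with $\omega$ outside $J$ and at the endpoints of the $h$-intervals, and have velocity $u$ on $J$. With $R^2=\mathbb E\int_J|v-u|^2dt$, we have
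$$R^2\le6\big(A(\gamma)-\mathcal A(\tilde\omega)\big),\qquad\mathbb E\int_J\operatorname{dist}(\omega_t,\tilde\omega_t)^2dt\le h^2R^2 .\tag{20}$$

Fix $\chi\in C_c^\infty(0,1)$ equal to $1$ on $J$, and let $\mathcal G$ be an independent standard Gaussian vector. The flow
$$H_t=\tilde\omega_t+\sqrt2\,\sigma\chi(t)\mathcal G$$
has endpoints $\gamma$. Since $\mathcal G$ is centered, $\mathcal A(H)\le\mathcal A(\tilde\omega)+C\sigma^2$. The density of $H_t$ is $1$ for $t\notin J$, and it is the bounded function $k_{\sigma^2}*\operatorname{law}(\tilde\omega_t)$ for $t\in J$. As $\mathbb Ep^\sigma(t,\omega_t)=0$, inequality (2) gives
$$A(\gamma)-\mathcal A(\tilde\omega)\le C\sigma^2+\mathbb E\int_J\big(p^\sigma(t,\omega_t)-p^\sigma(t,\tilde\omega_t)\big)dt .$$
Expand $p^\sigma$ to second order at the uniformly distributed point $\omega_t$. By (17) and (20),
$$R^2\le C_1\big(\sigma^2+\sigma^{-d/2}hR+\sigma^{-d-2}h^2R^2\big).$$

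For small $h$, choose $\sigma=(2C_1h^2)^{1/(d+2)}$. The last term then contributes $R^2/2$, and $\sigma^{-d/2}h\le C\sigma$. Hence $R\le C\sigma\le Ch^q$. For $h$ bounded below, (18) follows from $R^2\le6A(\gamma)$.

For (19), apply (18) with $h=4\sqrt d/\Lambda$. Then $|u|\le\Lambda/2$, so $|v|\le2|v-u|$ wherever $|v|>\Lambda$. ∎

**Lemma 8.** Let $h\le h_0(d)$ and $\sigma=h^b$. There is a function $P(t,x)$, independent of $t$ on each $h$-interval, such that
$$\|p^\sigma-P\|_{L^1(J\times\mathbb T^d)}\le Ch^b .$$

*Proof.* Take $u$ from Lemma 7. For $t$ in an $h$-interval $I$ with left endpoint $t_I$, set
$$P(t,x)=\mathbb E\big[D^2G_\sigma(x-\omega_{t_I})(u_t,u_t)\big].$$
By (15) and (16),
$$\|p^\sigma(t)-P(t)\|_1\le C\,\mathbb E\Big[|v_t|^2\min\Big(\ell_\sigma,\frac{\operatorname{dist}(\omega_t,\omega_{t_I})}\sigma\Big)\Big]+C\ell_\sigma\,\mathbb E\big[|v_t-u_t|\,(|v_t|+|u_t|)\big].$$
By (14), $\|\operatorname{dist}(\omega_t,\omega_{t_I})\|_{L^2}\le Ch$. Split the first expectation according to whether $|v_t|\le\Lambda$, and integrate over $J$. Using (14), (18), (19) and Cauchy–Schwarz, we get
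$$\|p^\sigma-P\|_{L^1(J\times\mathbb T^d)}\le C\Big(\frac{\Lambda h}\sigma+\ell_\sigma\Lambda^{-2q}+\ell_\sigma h^q\Big).$$
Choose $\Lambda=h^{2b-1}$, so that the first term is $h^b$. The other two terms are $O(h^b)$, because
$$2q(1-2b)=\frac{2(d+1)}{d+2}\,b>b\qquad\text{and}\qquad q>b .\qquad∎$$

### Proof of Theorem 3

By (3) we may assume that $\varepsilon$ is small.

Let $f(t,x)$ be bounded, Lipschitz in $t$ uniformly in $x$, and zero for $t\notin J$. The field $\xi=\nabla G_\sigma*_xf$ belongs to $E_\tau$ and satisfies $\langle\nabla p,\xi\rangle=\langle p^\sigma,f\rangle$ for every normalized pressure $p$. Theorem 1(b) and (15) therefore give
$$|\langle p^\sigma_\mu-p^\sigma_\nu,f\rangle|\le C\sqrt\varepsilon\,\big(\ell_\sigma\|f\|_\infty+\|\partial_tf\|_\infty\big).\tag{21}$$

For the first assertion, let $\sigma=h^b$ and take $P_\mu,P_\nu$ from Lemma 8. For each $h$-interval $I$, choose a smooth function $\alpha_I$ supported in the interior of $I$, with mean $1$ on $I$, such that $0\le\alpha_I\le2$ and $|\alpha_I'|\le C/h$. Put
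$$f(t,x)=\sum_I\alpha_I(t)\operatorname{sign}(P_\mu-P_\nu)(t,x).$$
Since $P_\mu-P_\nu$ is independent of $t$ on each $I$, we have
$$\|P_\mu-P_\nu\|_{L^1(J\times\mathbb T^d)}=\langle P_\mu-P_\nu,f\rangle,\qquad\|f\|_\infty\le2,\qquad\|\partial_tf\|_\infty\le C/h .$$
Combining (17), Lemma 8 and (21),
$$\|p_\mu-p_\nu\|_{L^1(J\times\mathbb T^d)}\le Ch^b+|\langle p^\sigma_\mu-p^\sigma_\nu,f\rangle|\le C\Big(h^b+\frac{\sqrt\varepsilon}h\Big).$$
Taking $h=\varepsilon^{1/(2+2b)}$ gives the exponent $b/(2+2b)=1/(d+7)$.

For the second assertion, take $\sigma=\sqrt\varepsilon$ and
$$f(t,x)=\alpha(t)\operatorname{sign}\int\alpha(s)\,(p^\sigma_\mu-p^\sigma_\nu)(s,x)\,ds$$
in (21), and use the first bound in (17). ∎
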